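\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\overline{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ndo}{\mathop{\mathrm{End}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}

\begin{document}

\title[A short construction of a quantum vertex algebra]
{A short construction of the quantum vertex algebra of FRT-type associated
with the Yang $R$-matrix}
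\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bagnoli and Ko\v{z}i\'{c}
which associates a quantum vertex algebra with the normalized Yang $R$-matrix.
The proof uses a family of power series, indexed by pairs of words, on which the
vertex operator map acts by concatenation and the braiding by interchanging two
blocks. It also shows that the vertex operators have no singular part, so that
weak associativity and $\Sc$-locality hold without the usual polynomial factors.
\end{abstract}

\maketitle

\section{Introduction}

Quantum vertex algebras, in the sense of Etingof and Kazhdan \cite{EK}, are
deformations of vertex algebras whose vertex operators are local only up to a
braiding $\Sc$. Bagnoli and Ko\v{z}i\'{c} \cite[Thm.~4.2]{BK} found examples in
which this $\Sc$-locality is an $RLL$-relation of Faddeev, Reshetikhin and
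Takhtajan \cite{FRT}. These examples are built on the algebra $A(\R)$ defined by
\begin{equation}\label{intro1}
\R(-u+v)\,L_1^+(u)\,L_2^+(v)=L_2^+(v)\,L_1^+(u)\,\R(u-v),
\end{equation}
where $\R(u)$ is the normalized Yang $R$-matrix. Their proof extends $A(\R)$ by
the Yangian, lets the larger algebra act on $A(\R)$ and derives exchange relations
for products of the resulting operators. Weak associativity and $\Sc$-locality are
then obtained by bounding pole orders and comparing different expansions modulo
powers of $h$. Bagnoli, Butorac and Ko\v{z}i\'{c} \cite[Sect.~3]{BBK} adapted the
construction to trigonometric and elliptic $R$-matrices. They do without the
larger algebra, but again begin with an exchange relation for operators.

In this paper, we prove \cite[Thm.~4.2]{BK} without the larger algebra, the
operator exchange relations or the pole estimates. The starting point is that the
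two sides of \eqref{intro1} can only have poles at opposite values of $u-v$, one
at $h$ and the other at $-h$. Hence neither side has a pole. The same argument
applies to any number of factors and yields power series $Z_\ba$, indexed by
pairs of words, in terms of which the vertex operator map is simply
$$
Y(Z_\ba(u),z)\,Z_\bb(v)=Z_{\ba\bb}(z+u,v).
$$
The axioms then reduce to the associativity of concatenation and to the fact that
the product of $R$-matrices attached to a permutation does not depend on its
factorization. The conclusion is somewhat stronger than the original one: the
quantum vertex algebra is $\Sc$-commutative. This corrects a comment made in
\cite{BK} after the theorem; see Remark \ref{rem2}.

Several ingredients are classical. Products of unitary $R$-matrices attached to
permutations come from factorized scattering; see A.~and Al.~Zamolodchikov
\cite{ZZ} and Cherednik \cite{C}. Locating the zeros and poles of a product from
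an exchange relation is familiar for quantum currents; cf.\ Ding and Miwa
\cite{DM}. Obtaining a quantum vertex algebra by twisting an associative product
goes back to Borcherds \cite{B}. The structure of $\Sc$-commutative quantum vertex
algebras was described by De Sole, Gardini and Kac \cite[Sect.~4]{DGK}, and an
example on the dual Yangian is due to Jing, Ko\v{z}i\'{c}, Molev and Yang
\cite[Prop.~4.2]{JKMY}. Our proof does not rely on any theorem from these papers
or from \cite{BK,BBK}.

Section \ref{sec2} fixes the notation for $R$-matrix products. In Section
\ref{sec3}, we construct the series $Z_\ba$ and show how to define linear maps on
them. The theorem is stated and proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

In this section, we fix our conventions and attach $R$-matrix products to words.
A $\CC[[h]]$-module $W$ is topologically free if it is torsion free, separated and
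$h$-adically complete, that is, if $W\cong W_0[[h]]$ for a vector space $W_0$
\cite[Ch.~XVI]{Kas}. We then write $W((z))_h=W_0((z))[[h]]$. Linear means
$\CC[[h]]$-linear, and tensor products are $h$-adically completed.

For variables $x=(x_1,\ldots,x_k)$, the module $W[[x]]=W_0[[x,h]]$ is torsion free
over $\CC[x,h]$. We compute in its localization at the linear forms in $x,h$ which
are not multiples of $h$. For any ordering of the variables, expansion of the
denominators embeds this localization into $W_0((x_1))\ldots((x_k))[[h]]$. Thus an
identity holds after expansion if and only if it holds after clearing the
denominators. When an expansion is needed, $(x_1+x_2+\cdots)^{-1}$ is expanded in
nonnegative powers of all summands but the first.

Fix $N\geqslant 2$ and one of the two signs in the normalized Yang $R$-matrix
$$
\R(u)=R^\pm(u)=\frac{u-hP}{u\mp h},
$$
where $P$ is the flip of $\CC^N\ot\CC^N$. A \emph{label} is a nonnegative integer
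$i$. It comes with a variable $u_i$ and with a tensor factor $\ndo\CC^N$. The
matrices $R_{ij}=\R_{ij}(u_i-u_j)$ are equal to $1$ modulo $h$, and they satisfy
unitarity and the Yang--Baxter equation,
\begin{equation}\label{ybe}
R_{ij}R_{ji}=1,\qquad R_{ij}R_{ik}R_{jk}=R_{jk}R_{ik}R_{ij}.
\end{equation}

A \emph{word} is a finite, possibly empty, sequence of distinct labels. We write
$\bar\alpha$ for the reverse of the word $\alpha$, and $\alpha\sim\beta$ if
$\alpha$ and $\beta$ have the same labels. Only words without common labels are
concatenated. For $\alpha\sim\beta$, pass from $\alpha$ to $\beta$ by a chain of
swaps $ij\to ji$ of adjacent labels, and let $R(\beta|\alpha)$ be the product of
the corresponding matrices $R_{ij}$, taken from right to left. This product does
not depend on the chain. Indeed, any two chains are connected by the Coxeter
relations of the symmetric group, and these correspond to \eqref{ybe} and to the
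commutativity of $R$-matrices with disjoint labels.

For $\alpha=1\ldots n$ and $\beta=(n+1)\ldots(n+m)$, the products used in
\cite{BK} are
\begin{gather}
R_{[n]}=\prod_{1\leqslant i<n}^{\longrightarrow}\,
\prod_{i<j\leqslant n}^{\longrightarrow}R_{ij}=R(\bar\alpha|\alpha),\label{prod1}\\
R_{nm}^{12}=\prod_{i\in\alpha}^{\longrightarrow}\prod_{j\in\beta}^{\longleftarrow}R_{ij}
=R(\beta\alpha|\alpha\beta),\qquad
R_{nm}^{\bar1\bar2}=\prod_{i\in\alpha}^{\longleftarrow}\prod_{j\in\beta}^{\longrightarrow}R_{ij}
=R(\bar\beta\bar\alpha|\bar\alpha\bar\beta),\label{prod2}
\end{gather}
where an index increases in the direction of its arrow. In each case, the chain
moves the labels of $\alpha$ to the right one at a time, starting with the
rightmost.

A \emph{double word} is a pair $\ba=(\alpha,\alpha')$ with $\alpha\sim\alpha'$.
Double words are concatenated componentwise, and $\ba\sim\bb$ again means that the
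labels are the same. For $\ba=(\alpha,\alpha')\sim\bb=(\beta,\beta')$, define an
operator on matrices by
$$
\rho(\bb|\ba)\,X=R(\beta|\alpha)\,X\,R(\alpha'|\beta').
$$
It depends only on the differences of the variables of $\ba$. Independence of the
chain gives
\begin{equation}\label{rho}
\rho(\ba|\ba)=1,\qquad
\rho(\bc|\bb)\,\rho(\bb|\ba)=\rho(\bc|\ba),\qquad
\rho(\bc\bb\bd|\bc\ba\bd)=\rho(\bb|\ba),
\end{equation}
whenever these expressions are defined.

\section{On certain series associated with the Yang $R$-matrix}\label{sec3}

In this section, we recall the algebra $A=A(\R)$ of \cite{BK} and construct its
generating series $Z_\ba$. Let $F$ be the $h$-adically completed free algebra over
$\CC[[h]]$ on the generators $l_{pq}^{(-r)}$, where $1\leqslant p,q\leqslant N$ and
$r\geqslant1$. Put
$$
L^+(u)=\sum_{p,q=1}^N e_{pq}\ot\sum_{r\geqslant1}l_{pq}^{(-r)}u^{r-1},\qquad
L^+_{\alpha}=L^+_{i_1}(u_{i_1})\ldots L^+_{i_n}(u_{i_n})
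\quad\text{for }\alpha=i_1\ldots i_n,
$$
where $e_{pq}$ are the matrix units and a subscript $i$ marks the tensor factor.
For $\alpha=1\ldots n$ we also write $L^+_\alpha=L^+_{[n]}(u)$. Let
$\Ic\subset F$ be the ideal generated by the coefficients of the matrix entries of
the difference of the two sides of \eqref{intro1}.

The algebra $A$ is the \emph{topologically free} algebra with these generators and
relations. As usual (cf.\ \cite{K1} and \cite[Sect.~3]{K2}), this means that
$A=F/\Jc$, where $\Jc$ is the $h$-adic closure of
$\{f\in F: h^kf\in\Ic\text{ for some }k\}$. We denote its unit by $\vac$.

Let $W$ be topologically free. Suppose that for every double word $\ba$, with $n$
labels and the corresponding variables $u$, we are given a power series
$\Phi_\ba\in(\ndo\CC^N)^{\ot n}\ot W[[u]]$. We call this family \emph{covariant}
if renaming the labels merely renames the variables and tensor factors, and
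$$
\Phi_\bb=\rho(\bb|\ba)\,\Phi_\ba\qquad\text{for all }\ba\sim\bb.
$$
For a word $\alpha$, set $\hat\alpha=(\bar\alpha,\alpha)$.

\begin{pro}\label{pro1}
There is a unique covariant family of power series $Z_\ba$ with coefficients in
$A$ such that $Z_{\hat\alpha}=L^+_\alpha$ for all words $\alpha$.
\end{pro}

\begin{proof}
If $\beta$ is obtained from $\alpha$ by a swap $ij\to ji$, then \eqref{intro1}
gives
\begin{equation}\label{swap}
R_{ji}\,L^+_\alpha=L^+_\beta\,R_{ij},\qquad\text{that is,}\qquad
L^+_\beta=\rho(\hat\beta|\hat\alpha)\,L^+_\alpha .
\end{equation}
By \eqref{rho}, the second equality holds for all $\beta\sim\alpha$. Hence
$Z_\ba=\rho(\ba|\hat\gamma)L^+_\gamma$ does not depend on the ordering $\gamma$ of
the labels of $\ba$, and $Z_\bb=\rho(\bb|\ba)Z_\ba$. It remains to show that
$Z_\ba$ is a power series. For $\ba=(\alpha,\alpha')$, the choices
$\gamma=\bar\alpha$ and $\gamma=\alpha'$ give
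$$
Z_\ba=L^+_{\bar\alpha}\,R(\bar\alpha|\alpha')=R(\alpha|\bar\alpha')\,L^+_{\alpha'}.
$$
Let $T$ be the set of pairs $(i,j)$ such that $i$ precedes $j$ in both $\alpha$
and $\alpha'$. Along shortest chains, $R(\bar\alpha|\alpha')$ is a product of the
$R_{ij}$, and $R(\alpha|\bar\alpha')$ is a product of the $R_{ji}$, with one factor
for each $(i,j)\in T$. So $fZ_\ba$ and $gZ_\ba$ are power series, where
$$
f=\prod_{(i,j)\in T}(u_i-u_j\mp h),\qquad g=\prod_{(i,j)\in T}(u_j-u_i\mp h).
$$
These homogeneous polynomials are coprime in $\CC[u,h]$, as $T$ never contains
both $(i,j)$ and $(j,i)$. Write $A=A_0[[h]]$ and choose a basis of $A_0$. Each
homogeneous component in $u,h$ of the equality $g\cdot(fZ_\ba)=f\cdot(gZ_\ba)$ is a
finite system of equalities in $\CC[u,h]$. Therefore $f$ divides each homogeneous
component of $fZ_\ba$, and $Z_\ba$ is a power series.
\end{proof}

\begin{pro}\label{pro2}
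For every covariant family $\Phi_\ba$ with coefficients in $W$, there is a unique
linear map $A\to W$ such that $Z_\ba\mapsto\Phi_\ba$. Likewise, a family
$\Phi_{\ba,\bb}$, indexed by double words without common labels and covariant in
each index, defines a unique linear map $A\ot A\to W$ such that
$Z_\ba\ot Z_\bb\mapsto\Phi_{\ba,\bb}$.
\end{pro}

\begin{proof}
The coefficients of the entries of $L^+_{[n]}(u)$, $n\geqslant0$, are the monomials
in the generators, each occurring once. So there is a unique linear map
$\phi\colon F\to W$ with $L^+_\alpha\mapsto\Phi_{\hat\alpha}$ for all $\alpha$. Up
to closure, $\Ic$ is spanned by the coefficients of the series
$R_{ji}L^+_\alpha-L^+_\beta R_{ij}$ from \eqref{swap}, and $\phi$ kills them by
covariance. As $W$ is torsion free and separated, $\phi$ kills $\Jc$ as well. The
induced map on $A$ sends $Z_\ba=\rho(\ba|\hat\gamma)L^+_\gamma$ to
$\rho(\ba|\hat\gamma)\Phi_{\hat\gamma}=\Phi_\ba$. For two indices, start with
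$F\ot F$ and apply the same argument in each factor.
\end{proof}

We now turn to the operators which appear in the theorem. The family
$R(0\alpha|\alpha0)Z_{(\alpha,\alpha')}$, expanded in nonnegative powers of all
variables but $u_0$, is covariant with coefficients in $\ndo\CC^N\ot A((u_0))_h$,
because
$R(0\beta|\beta0)R(\beta|\alpha)=R(0\beta|\alpha0)=R(\beta|\alpha)R(0\alpha|\alpha0)$.
So Proposition \ref{pro2} provides the operator series $L^-$ of \cite{BK}, which is
determined by
$$
L_0^-(u_0)\,L^+_{[n]}(u)=R_{n0}\ldots R_{10}\,L^+_{[n]}(u).
$$
Let $L^+(u)$ act on $A$ by left multiplication and, following \cite{BK}, put
$$
L(u)=\big(L^+(u)^t\,L^-(u)^t\big)^t,\qquad
L_{[n]}(u)=R_{[n]}\,L_1(u_1)\ldots L_n(u_n),
$$
where $t$ is the matrix transposition.

\begin{pro}\label{pro3}
Let $\alpha=1\ldots n$. For every double word $\bb$ without labels from $\alpha$,
$$
L_{[n]}(u)\,Z_\bb=Z_{\hat\alpha\bb}.
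$$
\end{pro}

\begin{proof}
The entries of $L(u)$ are $L_{pq}(u)=\sum_s L^+_{sq}(u)L^-_{ps}(u)$. Hence, for a
word $\beta$ not containing $0$,
$$
L_0(u_0)\,L^+_\beta=R(0\bar\beta|\bar\beta0)\,L^+_{0\beta}=Z_{(0,0)\hat\beta}.
$$
Applying $\rho(\bb|\hat\beta)$, we get $L_0(u_0)Z_\bb=Z_{(0,0)\bb}$. By iteration,
$L_1(u_1)\ldots L_n(u_n)Z_\bb=Z_{(\alpha,\alpha)\bb}$. Left multiplication by
$R_{[n]}=R(\bar\alpha|\alpha)$ turns this into $Z_{(\bar\alpha,\alpha)\bb}$.
\end{proof}

\section{Quantum vertex algebra \texorpdfstring{$V(\R)$}{V(R)}}\label{sec4}

In this section, we prove the theorem of Bagnoli and Ko\v{z}i\'{c}. We use the
axioms of \cite[Sect.~1.4.1]{EK} in the form given in \cite[Def.~4.1]{BK}.

\begin{defn}\label{qva}
A quantum vertex algebra consists of a topologically free module $V$, a vector
$\vac\in V$ and linear maps
$$
Y(z)\colon V\ot V\to V((z))_h,\qquad
\Sc(z)\colon V\ot V\to V\ot V\ot\CC((z))[[h]],
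$$
with $\Sc(z)=1$ modulo $h$. Writing $Y(\xi,z)\eta=Y(z)(\xi\ot\eta)$, one requires
the following.
\begin{enumerate}
\item \emph{Weak associativity.} For $\xi,\eta,\zeta\in V$ and $k\geqslant0$ there
is $r\geqslant0$ such that
$$
Y(\xi,z_0+z_2)Y(\eta,z_2)\zeta\qquad\text{and}\qquad Y(Y(\xi,z_0)\eta,z_2)\zeta
$$
agree modulo $h^k$ after multiplication by $(z_0+z_2)^r$.
\item \emph{Vacuum axioms.} $Y(\vac,z)\xi=\xi$ and $Y(\xi,z)\vac\in\xi+zV[[z]]$.
\item \emph{Shift condition.} $[\Dc\ot1,\Sc(z)]=-\frac{d}{dz}\Sc(z)$, where
$\Dc\xi$ is the coefficient of $z$ in $Y(\xi,z)\vac$.
\item \emph{Yang--Baxter equation and unitarity.}
$$
\Sc_{12}(z_1)\Sc_{13}(z_1+z_2)\Sc_{23}(z_2)=\Sc_{23}(z_2)\Sc_{13}(z_1+z_2)\Sc_{12}(z_1),
\qquad \Sc_{21}(z)=\Sc(-z)^{-1}.
$$
\item \emph{$\Sc$-locality.} For $\xi,\eta\in V$ and $k\geqslant0$ there is
$r\geqslant0$ such that, for all $\zeta\in V$,
$$
Y(z_1)(1\ot Y(z_2))\big(\Sc(z_1-z_2)(\xi\ot\eta)\ot\zeta\big)\qquad\text{and}\qquad
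Y(\eta,z_2)Y(\xi,z_1)\zeta
$$
agree modulo $h^k$ after multiplication by $(z_1-z_2)^r$.
\item \emph{Hexagon identity.}
$\Sc(z_1)(Y(z_2)\ot1)=(Y(z_2)\ot1)\,\Sc_{23}(z_1)\,\Sc_{13}(z_1+z_2)$.
\end{enumerate}
\end{defn}

In the theorem, $u=(u_1,\ldots,u_n)$ and $v=(u_{n+1},\ldots,u_{n+m})$, the series
$L^+_{[m]}(v)$ uses the labels $n+1,\ldots,n+m$, and $z+u=(z+u_1,\ldots,z+u_n)$.
The argument $z+u-v$ indicates that $u$ is replaced by $z+u$ in \eqref{prod2}. The
first assertion is \cite[Thm.~4.2]{BK}.

\begin{thm}\label{main}
The module $V=V(\R)=A(\R)$ carries a unique quantum vertex algebra structure with
the vacuum vector $\vac$ such that, for all $n,m\geqslant0$,
\begin{gather}
Y(L^+_{[n]}(u),z)=L_{[n]}(z+u),\label{Ymap}\\
\Sc(z)\big(L^+_{[n]}(u)\ot L^+_{[m]}(v)\big)
=R_{nm}^{\bar1\bar2}(z+u-v)\big(L^+_{[n]}(u)\ot L^+_{[m]}(v)\big)R_{nm}^{12}(z+u-v)^{-1}.
\label{Smap}
\end{gather}
Moreover, $Y(z)$ takes values in $V[[z]]$, and weak associativity and
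$\Sc$-locality hold with $r=0$.
\end{thm}

\begin{proof}
Let $\ba,\bb,\bc$ be double words without common labels, and let $u,v,w$ be their
families of variables. We list the arguments of a series in the order $u,v,w$,
whatever the order of concatenation. Denote by $\sigma_{\ba,\bb}(z)$ the operator
$\rho(\bb\ba|\ba\bb)$ with the variables of $\ba$ shifted by $z$. It is composed of
multiplications by $\R_{ij}(z+u_i-u_j)^{\pm1}$, where $i$ is a label of $\ba$ and
$j$ is a label of $\bb$. So its entries lie in $\CC[z^{-1}][[u,v,h]]$, and it equals
$1$ modulo $h$. We define
\begin{equation}\label{def}
Y(z)(Z_\ba\ot Z_\bb)=Z_{\ba\bb}(z+u,v),\qquad
\Sc(z)(Z_\ba\ot Z_\bb)=\sigma_{\ba,\bb}(z)(Z_\ba\ot Z_\bb).
\end{equation}

To see that these maps exist, let $\ba_1\sim\ba$ and $\bb_1\sim\bb$. By \eqref{rho},
$$
\tau=\rho(\ba_1|\ba)\,\rho(\bb_1|\bb)=\rho(\ba_1\bb_1|\ba\bb)=\rho(\bb_1\ba_1|\bb\ba),
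$$
and $\tau$ is unchanged by the shift $u\mapsto z+u$. Therefore,
$$
Z_{\ba_1\bb_1}(z+u,v)=\tau\,Z_{\ba\bb}(z+u,v)\qquad\text{and}\qquad
\sigma_{\ba_1,\bb_1}(z)\,\tau=\tau\,\sigma_{\ba,\bb}(z),
$$
both sides of the last equality being the shift of $\rho(\bb_1\ba_1|\ba\bb)$. Thus
the right-hand sides in \eqref{def} are covariant in each index. Proposition
\ref{pro2} now applies, with $W=V[[z]]$ and $W=V\ot V\ot\CC((z))[[h]]$ respectively.

Take $\ba=\hat\alpha$ with $\alpha=1\ldots n$. Then \eqref{Ymap} follows from
Proposition \ref{pro3}. If also $\bb=\hat\beta$ with $\beta=(n+1)\ldots(n+m)$, then
the second formula in \eqref{def} is \eqref{Smap}, by \eqref{prod2}. The
coefficients of the series $L^+_{[n]}(u)$ span a dense submodule of $V$. This gives
uniqueness. It also shows that the axioms, with $r=0$, need only be checked on
$Z_\ba$, $Z_\ba\ot Z_\bb$ and $Z=Z_\ba\ot Z_\bb\ot Z_\bc$. Note that $Y$, $\Sc$ and
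$\Dc$ act on the coefficients of these series. Hence they commute with the
operators $\sigma$ and with shifts and derivatives in $u,v,w$. In particular, a
product of braidings acts as the product of the corresponding operators $\sigma$
in the reverse order.

\smallskip
(1) Both $Y(z_0+z_2)(1\ot Y(z_2))$ and $Y(z_2)(Y(z_0)\ot1)$ send $Z$ to the power
series
$$
Z_{\ba\bb\bc}(z_0+z_2+u,\,z_2+v,\,w).
$$

(2) The empty double word corresponds to $\vac$. So $Y(\vac,z)Z_\bb=Z_\bb$ and
$Y(Z_\ba,z)\vac=Z_\ba(z+u)$.

\smallskip
(3) By the last formula, $\Dc Z_\ba=\partial Z_\ba$, where $\partial$ is the sum of
the partial derivatives in the variables of $\ba$. For
$\sigma=\sigma_{\ba,\bb}(z)$ we have $\partial\sigma=\frac{d}{dz}\sigma$, so that
$$
[\Dc\ot1,\Sc(z)](Z_\ba\ot Z_\bb)
=\sigma\,\partial(Z_\ba\ot Z_\bb)-\partial\big(\sigma(Z_\ba\ot Z_\bb)\big)
=-\frac{d\sigma}{dz}\,(Z_\ba\ot Z_\bb).
$$

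(4) The two sides of the Yang--Baxter equation act on $Z$ as
$$
\sigma_{\bb,\bc}(z_2)\,\sigma_{\ba,\bc}(z_1+z_2)\,\sigma_{\ba,\bb}(z_1)
\qquad\text{and}\qquad
\sigma_{\ba,\bb}(z_1)\,\sigma_{\ba,\bc}(z_1+z_2)\,\sigma_{\bb,\bc}(z_2).
$$
By \eqref{rho}, both operators are $\rho(\bc\bb\ba|\ba\bb\bc)$ at
$(z_1+z_2+u,z_2+v,w)$. Next, $\Sc_{21}(z)$ acts on $Z_\ba\ot Z_\bb$ as
$\rho(\ba\bb|\bb\ba)$ at $(u,z+v)$ or, equivalently, at $(-z+u,v)$. This is the
inverse of $\sigma_{\ba,\bb}(-z)$, which proves unitarity.

\smallskip
(5) The operator $\sigma_{\ba,\bb}(z_1-z_2)$ is $\rho(\bb\ba\bc|\ba\bb\bc)$ at
$(z_1+u,z_2+v,w)$. Hence, by covariance,
\begin{align*}
Y(z_1)(1\ot Y(z_2))\,\Sc_{12}(z_1-z_2)\,Z
&=\sigma_{\ba,\bb}(z_1-z_2)\,Z_{\ba\bb\bc}(z_1+u,z_2+v,w)\\
&=Z_{\bb\ba\bc}(z_1+u,z_2+v,w)\\
&=Y(Z_\bb,z_2)\,Y(Z_\ba,z_1)\,Z_\bc.
\end{align*}

(6) The two sides of the hexagon identity send $Z$ to the images of
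$Z_{\ba\bb}(z_2+u,v)\ot Z_\bc$ under
$$
\rho(\bc\ba\bb|\ba\bb\bc)\ \text{ at }\ (z_1+z_2+u,z_1+v,w)
\qquad\text{and}\qquad
\sigma_{\ba,\bc}(z_1+z_2)\,\sigma_{\bb,\bc}(z_1),
$$
respectively. These operators coincide, because
$\rho(\bc\ba\bb|\ba\bb\bc)=\rho(\bc\ba|\ba\bc)\,\rho(\bc\bb|\bb\bc)$ by \eqref{rho}.
\end{proof}

\begin{rem}\label{rem1}
By \eqref{def}, the formula $\xi*\eta=Y(\xi,0)\eta$ defines an associative product
on $V$ such that $Z_\ba*Z_\bb=Z_{\ba\bb}$ and $Y(\xi,z)\eta=(e^{z\Dc}\xi)*\eta$.
This agrees with the description of $\Sc$-commutative quantum vertex algebras in
\cite[Sect.~4]{DGK}. The operator $L(u)$ is the left $*$-multiplication by $L^+(u)$.
\end{rem}

\begin{rem}\label{rem2}
The paragraph following \cite[Thm.~4.2]{BK} asserts that the vertex operator map
has a nontrivial singular part. By Theorem \ref{main}, the poles of $L^-(u)$ in
fact cancel in $L(u)$. On the generators, this can be seen directly. The series
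$M=L_1(u)L_2^+(v)$ is the common value of the two sides of \eqref{intro1}. With
$x=u-v$, subtracting $(x\mp h)M$ from $(x\pm h)M$ gives
$$
\pm2h\,M=(x+hP)\,L_1^+(u)L_2^+(v)-L_2^+(v)L_1^+(u)\,(x-hP).
$$
So $h$ annihilates the coefficients of the negative powers of $u$ in $M$.

Nor can one keep these coefficients by omitting the removal of torsion from the
definition of $A$. The coefficient of $u^{-1}$ in $M$ is $hX$, where
$X=(P\mp1)L_1^+(v\mp h)L_2^+(v)$, so $h^2X=0$ already in the quotient of $F$ by the
closure of $\Ic$. Modulo $h$, this quotient is the polynomial algebra in the
generators, and there $X\neq0$. Thus this quotient has torsion and cannot underlie
a quantum vertex algebra.
\end{rem}

\end{document}
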